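# All Meromorphic Solutions of a Coupled $\phi^6$ Model and a Domain Wall of Least Energy

Claude

*Autonomous unpublished manuscript*

**Abstract:** We determine every solution of the coupled $\phi^6$ model of Khare and Saxena that is meromorphic in the complex plane, assuming no ansatz, periodicity or growth condition. The solutions form three explicit families. In particular, Lamé polynomials of order three or higher never solve the model. For real fields and positive sextic self-couplings, exactly six pairs of Lamé polynomials of order two do, and two of these pairs had been thought to be excluded. All six extend to larger families of elliptic solutions. We also obtain a two-component wall between the disordered and an ordered phase, and find the exact range of couplings in which it has the least energy.

## 1 Introduction

A first order transition with two order parameters is described by a Landau free energy of sixth order in two fields [1]. Khare and Saxena found many elliptic solutions of this model with a bi-quadratic coupling [2]. In [3] they added the two mixed sextic couplings and obtained solutions of a different kind: six in terms of Lamé polynomials of order one, and two of order two. They stated that no other pair of order two is admitted.

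More is known for related models. Coupled $\phi^4$ equations have Lamé polynomial solutions [4], as well as solutions that are rational in the Jacobi functions [5]. Certain discrete coupled $\phi^6$ models have Lamé polynomial solutions of every order [6]. These results all come from trial functions, so they do not tell us whether the continuum model of [3] has further solutions of such types.

The purpose of this paper is to settle this question. Any rational expression in Jacobi, hyperbolic or trigonometric functions is meromorphic, and we classify all meromorphic solutions. The use of Nevanlinna theory and Laurent series for such problems is due to Eremenko [7], and has been carried through for the complex Ginzburg–Landau equations [8]. Elliptic solutions of the Hénon–Heiles system were studied by Laurent series in [9]. To our knowledge, no such classification was available for the coupled $\phi^6$ model.

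The paper is arranged as follows. In Sec. 2 we construct three families of solutions, and in Sec. 3 we prove that there are no others. In Sec. 4 we list new real solutions with their couplings. In Sec. 5 we prove that one of them minimizes the energy. Sec. 6 contains our conclusions.

## 2 The Coupled $\phi^6$ Model and Three Families of Solutions

Put $u=\phi^2$ and $v=\psi^2$. The potential is $V=U/2$, where

$$U=a_1u-\frac{b_1}{2}u^2+\frac{c_1}{3}u^3+a_2v-\frac{b_2}{2}v^2+\frac{c_2}{3}v^3+duv+\frac e2u^2v+\frac f2uv^2 .\tag{1}$$

The normalization of $f$ is the one used in the algebraic conditions of [3]; the potential printed there has $2f$ in its place. We assume $c_1c_2\neq0$ throughout. Until Sec. 4 the couplings and fields may be complex. Additive constants in $U$ are ignored. The static field equations and their first integral are

$$\phi''=\phi\,U_u,\qquad \psi''=\psi\,U_v,\tag{2}$$

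$$\phi'^2+\psi'^2=U+E .\tag{3}$$

Each family is built from a nonconstant solution of $w'^2=Q(w)$, where $Q=\sum_{j\le4}Q_jw^j$. Primes denote $d/dx$ and dots denote $d/dw$. The function $w$ has simple poles if $\deg Q=4$, double poles if $\deg Q=3$, and no poles otherwise. If $Q(z)=0$, every zero of $w-z$ is double. It follows that, in all three families below, the zeros and poles of $u$ and $v$ have even order. Hence $\phi$ and $\psi$ are meromorphic.

If $\phi^2$ is a constant multiple of a rational function $G(w)$, then $\phi''/\phi=\mathcal P[G]$, where

$$\mathcal P[G]=Q\left(\frac{\ddot G}{2G}-\frac{\dot G^2}{4G^2}\right)+\frac{\dot Q\dot G}{4G}.\tag{4}$$

At a root $z$ of $G$ of multiplicity $j$, the coefficient of $(w-z)^{-2}$ in $\mathcal P[G]$ is $j(j-2)Q(z)/4$.

We write $p=\phi''/\phi$ and $q=\psi''/\psi$. As in the trial orbit method [10], we look for $U$ with $U_u=p$ and $U_v=q$ along an irreducible curve $C(u,v)=0$. Two such potentials differ, up to a constant, by a polynomial that vanishes on the curve together with its gradient. That polynomial is a multiple of $C^2$. Since $U$ is cubic, *it is unique unless the curve is a line*.

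### 2.1 Family I

Let $\deg Q\le3$, and let $z_1,z_2$ be roots of $Q$, possibly equal. For $AB\ne0$ take

$$u=A(w-z_1),\qquad v=B(w-z_2).\tag{5}$$

Then $p=\frac14\frac{d}{dw}\frac{Q}{w-z_1}$ and $q=\frac14\frac{d}{dw}\frac{Q}{w-z_2}$ have degree at most one. Put $\hat w=u/A+z_1$ and $C=v/B-\hat w+z_2$. The pair (5) solves Eqs. (2) if and only if

$$U=\int^{\hat w}(Ap+Bq)\,dw+Bq(\hat w)\,C+C^2L(u,v),\tag{6}$$

with $L$ an arbitrary affine function. Indeed, on $C=0$ the derivatives of (6) with respect to $\hat w$ and $C$ give $AU_u+BU_v=Ap+Bq$ and $U_v=q$.

For $\deg Q=3$ this family contains the six order one solutions of [3] and their hyperbolic limits. For $\deg Q\le 2$ the fields are trigonometric, exponential or linear.

### 2.2 Family II

Let $\deg Q$ be 3 or 4. Call a quadratic $g=w^2+lw+n$ *admissible* if either

- $g$ divides $Q$, or
- $g=(w-s)^2$ with $\dot Q(s)=0$.

These are exactly the monic quadratics for which $\mathcal P[g]$ is a polynomial. Indeed, a simple root of $g$ must be a root of $Q$, and $Q=gM$ gives $\mathcal P[g]=M+\dot g\dot M/4$. For a square we have $\mathcal P[(w-s)^2]=\dot Q/[2(w-s)]$.

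At large $w$, Eq. (4) gives $\mathcal P[g]=\dot Q/(2\sqrt g)+O(1/w)$. Hence

$$\mathcal P[g]=2Q_4w^2+\left(\tfrac32Q_3-lQ_4\right)w+Q_2-\tfrac34lQ_3+\left(\tfrac34l^2-n\right)Q_4 .\tag{7}$$

A generic cubic $Q$ has five admissible quadratics, which are the squares of the Lamé polynomials of order two. A generic quartic has nine.

Choose admissible $g_i=w^2+l_iw+n_i$ with $\Delta=l_1-l_2\neq0$. For $AB\neq0$ take

$$u=Ag_1(w),\qquad v=Bg_2(w),\tag{8}$$

so that $p=\mathcal P[g_1]$ and $q=\mathcal P[g_2]$. Define

$$\hat w=\frac{u/A-v/B-n_1+n_2}{\Delta},\qquad C=g_1(\hat w)-\frac uA=g_2(\hat w)-\frac vB,\qquad \theta=Q_4(A+B).$$

The pair (8) solves Eqs. (2) if and only if

$$U=\int^{\hat w}(Ap\dot g_1+Bq\dot g_2)\,dw-\big[Ap(\hat w)+Bq(\hat w)\big]C+\theta C^2.\tag{9}$$

To see this, use $(\hat w,C)$ as coordinates. On $C=0$ the two derivatives of (9) give

$$A\dot g_1(U_u-p)+B\dot g_2(U_v-q)=0,\qquad A(U_u-p)+B(U_v-q)=0 .$$

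The determinant is $AB\Delta\ne0$, so $U_u=p$ and $U_v=q$.

We must also check that (9) is cubic in $u,v$. Write $C=\hat w^2-Z$, with $Z$ affine in $u,v$. The integral begins with $\theta\hat w^4$ and the square bracket with $2\theta\hat w^2$. The terms $\hat w^4$ and $\hat w^2Z$ therefore cancel. By Eq. (7), the remaining term of degree three is $K\hat w^3$, and

$$K=Q_4(Al_1+Bl_2)-\tfrac12Q_3(A+B),\qquad c_1=\frac{3K}{(A\Delta)^3},\qquad c_2=-\frac{3K}{(B\Delta)^3}.\tag{10}$$

The only restriction on the amplitudes is thus $K\neq0$.

### 2.3 Family III

Let $Q=Q_4w(w-z_1)(w-z_2)(w-z_3)$. Let $S_1,S_2,S_3$ be the elementary symmetric functions of the $z_j$, and assume $Q_4S_3\neq0$. Consider the functions

$$G=\frac{(w-z_j)(w-s)^2}{w},\qquad s^2=-\frac{S_3}{2z_j},\qquad j=1,2,3.\tag{11}$$

**Lemma 1.** *$\mathcal P[G]$ has no finite pole other than $w=0$ if and only if $S_1=0$.*

*Proof.* Take $j=1$. The product rule gives

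$$\mathcal P[G]=\mathcal P\Big[\frac{w-z_1}{w}\Big]+\frac{\frac12\dot Q+Q_4z_1(w-z_2)(w-z_3)}{w-s}.$$

The first term is regular for $w\neq0$. Using $z_2z_3=-2s^2$, the numerator of the second term at $w=s$ equals $-\frac32Q_4s^2S_1$. ∎

Now let $S_1=0$ and put $l=-z_j-2s$. The polynomial part of $\mathcal P[G]$ is again given by Eq. (7), and its residue at $w=0$ is $\dot Q(0)/2$. We obtain

$$G=w^2+lw+\frac{l^2+S_2}{2}+\frac{S_3}{2w},\qquad \mathcal P[G]=Q_4\left(3w^2-G+\tfrac34l^2+S_2\right).\tag{12}$$

Choose two such functions $G_1,G_2$ with $\Delta=l_1-l_2\ne0$. For $A\neq0$, the pair

$$u=AG_1(w),\qquad v=-AG_2(w)\tag{13}$$

solves Eqs. (2) if and only if

$$U=Q_4\left[A\Delta\hat w^3+\frac{v^2-u^2}{2A}+\left(\tfrac34l_1^2+S_2\right)u+\left(\tfrac34l_2^2+S_2\right)v\right],\qquad \hat w=\frac{u+v}{A\Delta}-\frac{l_1+l_2}{2}.\tag{14}$$

This follows from Eq. (12), because $\hat w=w$ on the solution.

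## 3 Completeness of the Three Families

**Theorem 1.** *Let $c_1c_2\neq0$. Every nonconstant solution $(\phi,\psi)$ of Eqs. (2) that is meromorphic on $\mathbb C$ belongs to Family I, II or III. The potential is then given by Eq. (6), (9) or (14), respectively.*

We first show that the sextic terms must have a repeated factor. We then find the curve traced by $(u,v)$ and identify the motion on it.

### 3.1 Preliminaries

We use the Nevanlinna functions $m(r,h)$, $N(r,h)$ and $T(r,h)=m(r,h)+N(r,h)$, with the following standard facts [11]:

- $m$ and $T$ are subadditive under sums and products, up to $O(1)$.
- $T(r,1/h)=T(r,h)+O(1)$.
- $m(r,h'/h)=o(T(r,h))$ for nonconstant $h$.

All estimates are for $r\to\infty$ outside a set of finite measure.

Put $T=T(r,\phi)+T(r,\psi)$. Every function below lies in the differential field generated by $\phi$ and $\psi$, so its characteristic is $O(T)$. Call $h$ *tame* if $m(r,h)=o(T)$, and *small* if $T(r,h)=o(T)$. A tame entire function is small, and $u,v$ are not both small. We need three consequences.

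**(a)** The tame functions form a ring closed under differentiation. A root of a monic polynomial with tame coefficients is tame, since its modulus is at most one plus the sum of the moduli of the coefficients. The functions $p$ and $q$ are tame.

**(b)** The small functions form a field $\mathcal K$ closed under differentiation. A function algebraic over $\mathcal K$ is small, because the same bound controls both its size and its poles.

**(c)** Let $\rho$ be tame but not small, with poles of bounded order. If a tame entire function $h$ vanishes at every pole of $\rho$, then $h\equiv0$. Otherwise $N(r,\rho)=O(N(r,1/h))=o(T)$, and $\rho$ would be small.

### 3.2 The sextic terms

Suppose $\psi\equiv0$. Then $p=c_1u^2-b_1u+a_1$, so $u$ is tame. Since $p$ has at most double poles, $u$ is entire. Thus $u$ is small, a contradiction. The same applies if $\phi\equiv0$, so neither field vanishes identically.

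Let $U_3$ be the cubic part of $U$. If $\nabla U_3$ vanishes only at the origin, then

$$|u|^2+|v|^2\le {\rm const}\,(1+|p|+|q|).$$

This makes $u$ and $v$ tame and entire, which is impossible. Hence $U_3$ has a repeated linear factor. Since $c_1c_2\ne0$, we can write it as $\rho=u+\sigma v$ with $\sigma\neq0$. With $\kappa=c_1$, put

$$U=W(\rho,v)=\tfrac13\kappa\rho^3+\tau\rho^2v+\varepsilon\rho^2+\delta\rho v+\gamma v^2+\lambda\rho+\mu v .$$

The field equations become

$$p=\kappa\rho^2+(2\tau\rho+\delta)v+2\varepsilon\rho+\lambda,\tag{15}$$

$$q-\sigma p=\tau\rho^2+\delta\rho+2\gamma v+\mu.\tag{16}$$

Let $x_0$ be a pole of either field, let $n$ be the larger of the two pole orders, and put $t=x-x_0$. Write $u=u_*t^{-2n}+\cdots$ and $v=v_*t^{-2n}+\cdots$. Since $p,q=O(t^{-2})$, we have $\nabla U_3(u_*,v_*)=0$, which forces $u_*=-\sigma v_*\neq0$. Both fields therefore have a pole of order $n$, and

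$$p=n(n+1)t^{-2}+O(t^{-1}),\qquad q=n(n+1)t^{-2}+O(t^{-1}).\tag{17}$$

We also have the identity $\frac12\rho''=\phi'^2+\sigma\psi'^2+up+\sigma vq$. For $\sigma=1$, Eq. (3) turns it into

$$\rho''=P(\rho)+(8\tau\rho^2+6\delta\rho+4\mu)v+6\gamma v^2,\qquad P=\tfrac83\kappa\rho^3+6\varepsilon\rho^2+4\lambda\rho+2E.\tag{18}$$

**Lemma 2.** *If $\rho$ is small, then it is constant.*

*Proof.* Suppose $\rho$ is small and nonconstant. Then $v$ is not small, so it is transcendental over $\mathcal K$.

Let $\sigma\ne1$. Solving Eq. (3) and the identity for $\rho''$ gives $\phi'^2=F_1(v)$ and $\psi'^2=F_2(v)$, where $F_1,F_2\in\mathcal K[v]$ have degree at most two. Hence

$$v'^2=4vF_2,\qquad(\rho'-\sigma v')^2=4(\rho-\sigma v)F_1 .$$

Since $\rho'\not\equiv0$, eliminating $v'^2$ shows that $v'\in\mathcal K[v]$. Both relations are then polynomial identities in $v$. The first forces $v'=hv$ with $h\in\mathcal K$. The second, evaluated at $v=\rho/\sigma$, gives $\rho'=h\rho$. So $v/\rho$ is constant and $v$ is small, a contradiction.

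Let $\sigma=1$. The coefficients of $v$ and $v^2$ in Eq. (18) must vanish, so $\tau=\delta=\mu=\gamma=0$ and $\rho''=P(\rho)$. Then $\rho$ has a simple pole whose residue $k$ satisfies $\kappa k^2=3/4$. Equation (15) gives $p\sim\frac34t^{-2}$, contrary to Eq. (17). ∎

### 3.3 The curve traced by $(u,v)$

Assume here that $\rho$ is not constant. By Lemma 2 it is not small, so *if $\rho$ is tame it must have a pole*. Eliminating $v$ from Eqs. (15) and (16) gives

$$(2\tau\rho+\delta)(\tau\rho^2+\delta\rho+\mu-q+\sigma p)=2\gamma(\kappa\rho^2+2\varepsilon\rho+\lambda-p).\tag{19}$$

At a pole we use the expansions

$$\phi'/\phi=-n/t+\xi_0+\xi_1t+\cdots,\qquad \psi'/\psi=-n/t+\eta_0+\eta_1t+\cdots.$$

They give

$$\begin{aligned}p&=n(n+1)t^{-2}-2n\xi_0t^{-1}+\xi_0^2-(2n-1)\xi_1+O(t),\\ v&=v_*t^{-2n}\left[1+2\eta_0t+(\eta_1+2\eta_0^2)t^2+\cdots\right],\\ \rho&=u_*t^{-2n}\left[2(\xi_0-\eta_0)t+(\xi_1-\eta_1+2\xi_0^2-2\eta_0^2)t^2+\cdots\right],\end{aligned}\tag{20}$$

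and $q$ is obtained from $p$ by replacing $\xi$ with $\eta$. There are five cases.

**Case 1: $\tau\neq0$.** Equation (19) is cubic in $\rho$, with leading coefficient $2\tau^2$. It shows that $\rho$ is tame and has at most simple poles. At a simple pole of $\rho$, the term $2\tau\rho v$ in Eq. (15) would have a pole of order at least three, which nothing can cancel. So $\rho$ has no poles, and this case does not occur.

**Case 2: $\tau=\gamma=\delta=0$.** By Eq. (15), $\rho$ is tame. Its poles are simple, with residues satisfying $\kappa k^2=n(n+1)$. Equations (16) and (17) force $\sigma=1$. Then $\rho''-P(\rho)$ has a triple pole with coefficient $k[2-\frac83n(n+1)]\ne0$. By Eq. (18) this function equals $4\mu v$, whose poles have even order. This case does not occur either.

**Case 3: $\tau=0$, $\gamma\neq0$.** Equation (19) is quadratic in $\rho$, so $\rho$ is tame with at most simple poles. By Eq. (16), $v$ is tame, $n=1$, and $\gamma v_*=1-\sigma$. In particular $\sigma\ne1$.

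Equation (15) shows that the residue $k$ of $\rho$ obeys $\kappa k^2=2-\delta v_*$. Thus $k^2$ has the same value at all poles of the fields, and this value is nonzero because $\rho$ has a pole.

Write $\rho=k/t+\rho_0+\rho_1t+\cdots$. By Eq. (20), $\xi_0-\eta_0=k/(2u_*)$. The next two orders of Eqs. (16) and (15) read

$$\begin{aligned}-6(1-\sigma)\eta_0&=(\delta-\sigma/u_*)k,\\ -2\xi_0&=2\kappa k\rho_0+2\delta v_*\eta_0+2\varepsilon k,\\ \eta_0^2-\eta_1-\sigma(\xi_0^2-\xi_1)&=\delta\rho_0+\mu+2(1-\sigma)(\eta_1+2\eta_0^2),\\ \xi_0^2-\xi_1&=\kappa(\rho_0^2+2k\rho_1)+\delta v_*(\eta_1+2\eta_0^2)+2\varepsilon\rho_0+\lambda .\end{aligned}$$

The first equation fixes $\eta_0$ and $\xi_0$. The second fixes $\rho_0$, and hence $\xi_1-\eta_1$ by Eq. (20). The third then fixes $\eta_1$, whose net coefficient is $-3(1-\sigma)\neq0$. The fourth fixes $\rho_1$.

So $k$ determines $v$, $\rho$ and $\rho^2$ up to $O(t)$. There is therefore a quadratic polynomial $\Pi$ with $v-\Pi(\rho)=O(t)$ at all poles of residue $k$. The reflection $t\to-t$ preserves the equations and reverses $k$, so the same $\Pi$ works at poles of residue $-k$. By (c), $v=\Pi(\rho)$.

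**Case 4: $\tau=\gamma=0$, $\delta\ne0$, $\sigma\neq1$.** Equations (16) and (15) show that $\rho$ and $v$ are tame. At every pole of the fields,

$$\rho\sim\rho_*t^{-2},\qquad n=2,\qquad \rho_*=6(1-\sigma)/\delta,\qquad v_*=-\kappa\rho_*^2/\delta.$$

Equation (20) then requires $\xi_0=\eta_0$ and $\xi_1-\eta_1=\rho_*/u_*$. Thus $p-q=-3\rho_*/u_*+O(t)$, with the same constant at every pole. By (c), $p-q$ is constant. Equation (16) makes $p$ affine in $\rho$, and Eq. (15) makes $v$ a quadratic polynomial in $\rho$.

**Case 5: $\tau=\gamma=0$, $\delta\ne0$, $\sigma=1$.** Again $\rho$ and $v$ are tame. Now $\delta\rho+\mu=q-p$ has at most simple poles, so $n=1$ by Eq. (15). At a pole of $\rho$ with residue $k$, Eqs. (15) and (18) give

$$\kappa k^2+\delta v_*=2,\qquad \tfrac83\kappa k^2+6\delta v_*=2.$$

Hence $\kappa k^2=3$ and $\delta v_*=-1$. With $u=\rho-v$, the first integral (3) takes the form

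$$\frac{v'^2}{v^2}-\frac{2v'\rho'}{v\rho}+\frac{4(W+E)}{\rho}=\frac{4(W+E)}{v}-\frac{\rho'^2}{\rho v},\tag{21}$$

where the right side is only $O(t^{-1})$.

Insert $\rho=kt^{-1}(1+\sum_{j\ge1}\omega_jt^j)$ and $v=v_*t^{-2}(1+\sum_{j\ge1}\chi_jt^j)$ in Eqs. (18) and (21). At relative order $j$ they express

$$[(j-1)(j-2)-18]\,\omega_j+6\chi_j\qquad\text{and}\qquad 2(j+2)(2\omega_j-\chi_j)$$

in terms of $k$, $E$, the couplings and earlier coefficients. The determinant is $-2(j+1)(j+2)(j-4)$, which is nonzero for $j=1,2,3$.

So $k$ determines $\rho$ up to $O(t^3)$, and hence $\rho''$ and $\rho^3$ up to $O(t)$. As in Case 3, there is a single cubic $\Pi$ with $\rho''-\Pi(\rho)=O(t)$ at every pole of $\rho$. By (c), $\rho''=\Pi(\rho)$.

Put $w=\rho+2\mu/(3\delta)$. Then $w'^2=Q(w)$ with $Q_4=\kappa/3$, and Eq. (18) reads $6\delta wv=\Pi-P$. Therefore

$$u=A\frac{g_1(w)}{w},\qquad v=-A\frac{g_2(w)}{w},\qquad A=\frac{Q_4}{\delta},$$

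where $g_1,g_2$ are monic cubics with $g_1(0)=g_2(0)$. If this common value is zero, $v$ is a quadratic polynomial in $\rho$.

Suppose it is not zero. Then $1/w$ is tame, because $v$ is. Since $w$ is not small, it has a zero. There $v$ has a pole, necessarily double. So the zero is double, and $w=0$ is a simple root of $Q$. We may now use the notation of Sec. 2.3, with $S_3\ne0$.

As a function of $w$, $p=\mathcal P[g_1/w]$ has residue $\dot Q(0)/2=-Q_4S_3/2$ at $w=0$. By Eq. (15), this residue is also $-Q_4g_2(0)$. Hence $g_1(0)=g_2(0)=S_3/2$.

By Eqs. (15) and (16), $p$ and $q$ have no other finite poles in $w$. Every simple or triple root of $g_i$ is therefore one of the $z_j$. Three simple roots would give $g_i(0)=-S_3$, which is false. So $g_i/w$ has the form (11), and Lemma 1 gives $S_1=0$. Finally, $u+v=\rho$ gives $A\Delta=1$. This is Family III.

### 3.4 End of the proof

Two possibilities remain: either $\rho$ is constant, or $\tau=0$ and $u,v$ are quadratic polynomials in $\rho$. In both we use $(\phi'^2)'=pu'$ and $(\psi'^2)'=qv'$.

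Suppose $\rho$ is constant, and take $w=u$. Then $v$, $p$ and $q$ are affine in $w$. So $\phi'^2=F_1(w)$ and $\psi'^2=F_2(w)$, where the $F_i$ are polynomials of degree at most two. Thus

$$w'^2=4uF_1=4\sigma^2vF_2$$

is a polynomial of degree at most three that vanishes at the roots of $u$ and $v$. This is Family I.

In the second possibility take $w=\rho$. Now $p$ and $q$ have degree at most two in $w$, so $F_1$ and $F_2$ have degree at most four. We find

$$w'^2=\frac{4uF_1}{\dot u^2}=\frac{4vF_2}{\dot v^2}.$$

Since $\dot u+\sigma\dot v=1$, the denominators have no common root. Hence $w'^2$ is a polynomial $Q(w)$ of degree at most four. Its degree is at least three because $w$ has poles. As $p$ and $q$ are polynomials, $u$ and $v$ are multiples of admissible quadratics. The relation $u+\sigma v=w$ gives $A\Delta=1$. This is Family II.

The potentials were determined in Sec. 2, so Theorem 1 is proved. ∎

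We note three consequences.

1. Every meromorphic solution is elliptic, or rational in $x$ or in one exponential. Its poles have order at most two. For $0<m\le1$, *neither field can be a Lamé polynomial of order three or higher*, in contrast to the discrete models of [6].

2. A nonconstant meromorphic solution can exist only if the discriminant of $U_3$ vanishes:
$$(4c_1c_2-ef)^2=4(2ec_2-f^2)(2fc_1-e^2).$$
This relation was found in [3] for particular solutions, and we now see that it is unavoidable. It fails when $e=f=0$.

3. In Families II and III, $U_3$ is a perfect cube, so $e^3=8c_1^2c_2$ and $f^3=8c_1c_2^2$.

## 4 Real Solutions in Terms of Jacobi Elliptic Functions

From now on the couplings are real, $c_1,c_2>0$, and the fields are real and finite on the real axis. All Jacobi functions have argument $Dx+x_0$ and parameter $m$.

**Theorem 2.** *Under these conditions, every nonconstant meromorphic solution belongs to Family I or II. For $0<m<1$, up to interchanging the fields, exactly six pairs of Lamé polynomials of order two occur:*

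$$\phi\propto{\rm sn}^2-s_+,\quad {\rm sn}^2-s_-\quad\text{or}\quad {\rm cn}\,{\rm dn};\qquad \psi\propto{\rm sn}\,{\rm cn}\quad\text{or}\quad{\rm sn}\,{\rm dn},$$

*where $3ms_\pm=1+m\pm\sqrt{1-m+m^2}$.*

*Proof.* Family III arises only in Case 5, where $w$ is real and $Q_4=c_1/3>0$. As $w$ has no real pole, it is bounded. So $Q$ has four real roots, counted with multiplicity, and $w$ ranges between the middle two. Since $S_1=0$ and $S_3\ne0$, one of these two is the simple root $0$. It is reached at a finite $x$, where $v$ has a pole. This excludes Family III.

Double poles occur only in Family II with $\deg Q=3$. After a real affine change of $w$, a bounded solution has $w={\rm sn}^2$ and $Q=4D^2w(1-w)(1-mw)$. By Eq. (10), $c_1c_2>0$ means $AB<0$. So $g_1$ and $g_2$ must have opposite signs on $0<w<1$.

The admissible quadratics $w(w-1)$ and $w(w-1/m)$ are negative there. The other three, $(w-s_\pm)^2$ and $(w-1)(w-1/m)$, are nonnegative. This leaves the six pairs listed.

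Each pair has $\Delta\ne0$. For the squares this follows because $\dot Q$ vanishes at neither $1/2$ nor $1/(2m)$. Finally, $K=-2mD^2(A+B)$ takes either sign as $|B/A|$ varies, so $c_1,c_2>0$ can always be arranged. ∎

The two order two formulas of [3] cover the four pairs containing ${\rm sn}^2-s_\pm$. We now give the other two, followed by solutions with quartic $Q$. We write $X=\phi/\alpha$ and $Y=\psi/\beta$, with $\alpha,\beta,D>0$.

### 4.1 Solution I

The pair

$$\phi=\alpha\,{\rm cn}\,{\rm dn},\qquad\psi=\beta\,{\rm sn}\,{\rm cn}$$

solves Eqs. (2) provided, with $\Gamma=6mD^2(m\alpha^2-\beta^2)$,

$$a_1=(5m-1)D^2,\qquad a_2=(5m-4)D^2,\qquad d=-\frac{6mD^2}{\alpha^2}-\frac{m\Gamma}{\alpha^2\beta^2},$$

$$b_1=\frac{6mD^2}{\alpha^2}+\frac{\Gamma}{\alpha^4},\qquad b_2=\frac{6m^2D^2}{\beta^2}-\frac{m(1-m)\Gamma}{\beta^4},$$

$$c_1=\frac{\Gamma}{\alpha^6},\qquad c_2=\frac{m^3\Gamma}{\beta^6},\qquad e=\frac{2m\Gamma}{\alpha^4\beta^2},\qquad f=\frac{2m^2\Gamma}{\alpha^2\beta^4}.$$

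For a direct check, put $y=X^2+mY^2$ and $C=y^2-y+Y^2$. These couplings give

$$U_u=D^2(5m-1-6my)+\frac{\Gamma C}{\alpha^2},\qquad U_v=D^2(5m-4-6my)+\frac{m\Gamma C}{\beta^2}.$$

On the solution $y={\rm cn}^2$ and $C=0$, so Eqs. (2) reduce to the Lamé equations for ${\rm cn}\,{\rm dn}$ and ${\rm sn}\,{\rm cn}$. The conditions $b_{1,2},c_{1,2}>0$ of [3] hold when $m(1-m)/(2-m)<\beta^2/\alpha^2<m$.

### 4.2 Solution II

The pair

$$\phi=\alpha\,{\rm cn}\,{\rm dn},\qquad\psi=\beta\,{\rm sn}\,{\rm dn}$$

is a solution provided, with $\Gamma=6D^2(\alpha^2-\beta^2)/m$,

$$a_1=(5-m)D^2,\qquad a_2=(5-4m)D^2,\qquad d=-\frac{6D^2}{\alpha^2}-\frac{\Gamma}{\alpha^2\beta^2},$$

$$b_1=\frac{6D^2}{\alpha^2}+\frac{\Gamma}{\alpha^4},\qquad b_2=\frac{6D^2}{\beta^2}+\frac{(1-m)\Gamma}{\beta^4},$$

$$c_1=\frac{\Gamma}{\alpha^6},\qquad c_2=\frac{\Gamma}{\beta^6},\qquad e=\frac{2\Gamma}{\alpha^4\beta^2},\qquad f=\frac{2\Gamma}{\alpha^2\beta^4}.$$

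The check is the same, with $y=X^2+Y^2={\rm dn}^2$ and $C=y^2-y+mY^2$. Here $b_{1,2},c_{1,2}>0$ whenever $\beta<\alpha$.

At $m=1$, Solutions I and II both become the pulse $(\alpha\,{\rm sech}^2,\ \beta\tanh\,{\rm sech})$ of [3].

### 4.3 Solution III

All six pairs can be deformed. Put $\Lambda=1-\nu\,{\rm sn}^2$ and $w={\rm sn}^2/\Lambda$. Then

$$Q=4D^2w(1+\nu w)\big[1-(1-\nu)w\big]\big[1-(m-\nu)w\big].$$

For generic $\nu$, the nine admissible quadratics correspond to the fields

$$\frac{\rm sn}{\Lambda},\quad\frac{\rm cn}{\Lambda},\quad\frac{\rm dn}{\Lambda},\quad\frac{{\rm sn}\,{\rm cn}}{\Lambda},\quad\frac{{\rm sn}\,{\rm dn}}{\Lambda},\quad\frac{{\rm cn}\,{\rm dn}}{\Lambda},\quad\frac{{\rm sn}^2}{\Lambda}-s,$$

where $s$ is any of the three roots of $\dot Q$. Any two of them with $\Delta K\ne0$ solve the model (9). The quantities in Eq. (10) are continuous at $\nu=0$. Hence each pair of Theorem 2 extends to small $\nu\neq0$ with $c_1,c_2>0$.

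The first six of these functions were used in [5] to solve coupled $\phi^4$ equations whose two cross couplings need not be equal. In the present model the sextic term $K\hat w^3$ compensates for that inequality, so that the equations derive from a potential.

### 4.4 Solution IV

Take $w={\rm sn}$, so that $Q=D^2(1-w^2)(1-mw^2)$, and let $s=\sqrt{(1+m)/(2m)}$. Then $\dot Q(-s)=0$, and Family II contains

$$\phi=\alpha\,(s+{\rm sn}),\qquad\psi=\beta\,{\rm cn}.\tag{22}$$

With $\hat w=(X^2+Y^2-1-s^2)/(2s)$, its potential is

$$\frac U{D^2}=m\alpha^2\left[2s\hat w^3-\tfrac12X^4+s^2X^2-3Y^2+\tfrac32Y^4\right]+\beta^2\left[(2m-1)Y^2-mY^4\right].\tag{23}$$

On (22) this gives $U_u=2mD^2w(w-s)$ and $U_v=D^2(2mw^2-1)$, as required. Here $c_1,c_2>0$ for all amplitudes.

At $m=1$ the solution becomes the domain wall

$$\phi=\alpha\,[1+\tanh(Dx+x_0)],\qquad\psi=\beta\,{\rm sech}(Dx+x_0),\tag{24}$$

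with the couplings

$$a_1=4a_2=4D^2,\qquad b_1=\frac{4D^2}{\alpha^2},\qquad b_2=\frac{2D^2}{\beta^2},\qquad d=-\frac{3D^2}{\beta^2},$$

$$c_1=\frac{3D^2}{4\alpha^4},\qquad c_2=\frac{3D^2\alpha^2}{4\beta^6},\qquad e=\frac{3D^2}{2\alpha^2\beta^2},\qquad f=\frac{3D^2}{2\beta^4}.\tag{25}$$

## 5 A Domain Wall of Least Energy

The couplings (25) satisfy $b_1^2=\frac{16}3a_1c_1$, so the field $\phi$ is at its first order transition point. The wall (24) joins the disordered phase $(0,0)$ to the ordered phase $(2\alpha,0)$. These phases are also joined by the usual $\phi^6$ wall

$$\phi=\alpha\sqrt{2(1+\tanh 2Dx)},\qquad \psi=0.$$

In terms of $\mathcal E=\int[\frac12(\phi'^2+\psi'^2)+V]\,dx$, the usual wall has energy $2D\alpha^2$. The wall (24) has energy $\frac23D(2\alpha^2+\beta^2)$.

**Theorem 3.** *For the couplings (25), the wall (24) minimizes $\mathcal E$ among all locally absolutely continuous configurations joining $(0,0)$ to $(2\alpha,0)$ if and only if $\beta\le\alpha$. For $\beta<\alpha$ it is the only minimizer, up to translation and $\psi\to-\psi$.*

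*Proof.* For $\beta>\alpha$ the usual wall has lower energy. Let $\beta\le\alpha$, and rescale $x$ so that $D=1$. Put

$$R=X^2+Y^2,\qquad \Phi=X^2+\tfrac12Y^2-\tfrac18R^2.$$

The potential is

$$U=\alpha^2\left(4X^2-2X^4-3X^2Y^2+\tfrac14R^3\right)+\beta^2(Y^2-Y^4).$$

Expanding both sides verifies the identity

$$\begin{aligned}\phi'^2+\psi'^2+U={}&(\alpha^2-\beta^2)\left[X'^2+X^2(2-|X|)^2+\tfrac14(R-2|X|)^2(R+4|X|)\right]\\&+\beta^2\left[X'^2+Y'^2+\Phi_X^2+\Phi_Y^2\right].\end{aligned}$$

We apply Bogomolny's argument [12] to each bracket. Half the integral of the first is at least $\int_0^2X(2-X)\,dX=\frac43$. Half the integral of the second is at least $\Phi(2,0)-\Phi(0,0)=2$. Hence

$$\mathcal E\ge\tfrac43(\alpha^2-\beta^2)+2\beta^2=\tfrac23(2\alpha^2+\beta^2),$$

which is the energy of (24).

For $\beta<\alpha$, equality requires $X'=|X|\,|2-|X||$ and $R=2|X|$. With the boundary conditions, these give $X=1+\tanh(x+x_0)$ and $Y=\pm{\rm sech}(x+x_0)$. ∎

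For $\beta<\alpha$, therefore, the second order parameter vanishes in both phases but condenses inside the wall. This lowers the wall energy by $\frac23D(\alpha^2-\beta^2)$.

At the endpoint $\beta=\alpha$ the potential derives from the single superpotential $\Phi$. Two-field models with superpotentials are well studied (see, for example, [13]), and we claim no novelty for that endpoint.

## 6 Conclusions

We have found all meromorphic solutions of the coupled $\phi^6$ model, together with all the potentials that support them. The order one solutions of [3] lie in Family I, and the order two solutions lie in Family II. There are two further real pairs of order two, and there are none of higher order. Family II also contains elliptic solutions that are not Lamé polynomials. One of them reduces at $m=1$ to an exact wall of least energy between the disordered and ordered phases. Family III completes the classification, but has no regular real members when $c_1,c_2>0$.

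Theorem 1 does not cover solutions with branch points, such as $\phi=A\sqrt{1+{\rm sn}}$ in [2]. It remains open to classify the solutions for which only $\phi^2$ and $\psi^2$ are meromorphic. The dynamical stability of the periodic solutions is also open.
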